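\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{example}{\bf Example}

\title[Dilations with cycle-free relations]
{And\^o's theorem for contractions with braid and other cycle-free relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A20, 20M05, 20F36, 47L55}
\keywords{unitary dilation, von Neumann inequality, Artin monoid,
one-relator monoid, Wick ordering, positive definite forms}

\begin{document}

\begin{abstract}
Contractions satisfying a cycle-free system of semigroup relations are shown to
have a unitary dilation satisfying the same relations. This extends And\^o's
theorem from $ab=ba$ to every relation whose two sides begin with different
letters and end with different letters. The Artin monoids for which And\^o's
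theorem holds are determined.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of dilation theory is to decide which relations between
contractions can be preserved when the contractions are dilated to unitary
operators (see \cite{SF}, \cite{DFK}, \cite{Li}). In the absence of relations a
dilation always exists \cite{Bo}. And\^o \cite{An} proved that the relation
$ab=ba$ can be preserved, and Parrott \cite{Pa} showed that commutativity of
three contractions cannot. Op\v{e}la \cite{Op} unified these results:
commutation relations prescribed by the edges of a graph can always be preserved
if and only if the graph is a forest. Davidson and Katsoulis \cite{DK} treated
covariance relations, among them $ab=b^na$, and Solel \cite{So} treated product
systems over $\mathbb N^2$. For braid relations, and for right LCM semigroups in
general, Li \cite{Li} characterized the representations having a dilation of a
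special kind, namely a Nica-covariant one. For $aba=bab$ his condition is
$1-aa^*-bb^*+(aba)(aba)^*\ge0$, which fails already for the scalars $a=b=0.9$.
To our knowledge the unrestricted problem has been open even for this one
relation.

Here we solve the problem for all monoids defined by one semigroup relation and
for all Artin monoids. The main result is that a unitary dilation exists
whenever the relations are cycle-free in the sense of Adian. No homogeneity of
the relations and no amenability of the group is assumed. In particular, a
relation $u=v$ between distinct non-empty words can always be preserved if and
only if $u$ and $v$ differ both in their first and in their last letters.
And\^o's theorem holds for the positive braid monoid on three strands, and fails
on four or more.

The starting point is the main step in the description of the kernel of the
braided Fock form by J{\o}rgensen, Proskurin and Samo\u{\i}lenko
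\cite[Theorem~2]{JPS}. There the defect of a product of braided contractions is
expanded into non-negative terms, one for each letter, in order to find the
vectors on which it vanishes. We keep all the terms and compare the expansions
along the two sides of a relation; for $ab=ba$ this comparison is And\^o's own
first step. It gives a unitary operator, which we use as the coefficient of a
Wick ordering rule. As in the positivity proof of Bo\.zejko and Speicher
\cite{BS}, the rule is first multiplied by a number $t<1$. The new difficulty is
that Wick ordering need not terminate, and we overcome it with the Schwarz lemma.

Sec.~\ref{S1} contains the definitions, the expansion of the defect, and a
gluing statement for Hilbert spaces. The dilation is constructed in
sec.~\ref{S2}. In sec.~\ref{S3} we prove the converse statements for one
relation and for Artin monoids, and work out several examples.

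\section{Preliminaries}\label{S1}

Background on dilations may be found in \cite{SF}, and on semigroup
presentations in \cite{Ad}, \cite{Re}. We recall what will be used.
\medskip

\noindent
{\bf 1.} Let $S$ be a set and $S^*$ the set of words in $S$, including the empty
word $\varnothing$. The length of a word $w$ is $|w|$. A \emph{presentation} is
a set of relations $u=v$, where $u$ and $v$ are non-empty words. It defines a
monoid $P$ and a group $G$. A word and its image in $P$ are denoted by the same
letter.

\begin{definition}
The left graph of a presentation has vertex set $S$ and, for each relation
$u=v$, one edge joining the first letters of $u$ and $v$. The right graph is
defined in the same way by the last letters. The presentation is cycle-free if
both graphs are forests. Loops and multiple edges count as cycles.
\end{definition}

We use one classical result, due to Adian \cite{Ad} (see also \cite{Re}):
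\emph{if the left graph is a forest, then $P$ is left cancellative}, that is,
$xy=xy'$ implies $y=y'$. Since no relation has an empty side, no non-empty word
equals $1$ in $P$. Hence in this case
\[
x<y\quad\Longleftrightarrow\quad y=xw\ \text{ for some non-empty word } w
\]
is a strict partial order on $P$. Also, if $Y\subset P$ is finite, then so is
$s^{-1}Y=\{x\in P: sx\in Y\}$.

\begin{definition}
A representation $T$ on a Hilbert space $H$ is a family of contractions $T_s$,
$s\in S$, such that $T_u=T_v$ for each relation $u=v$. Here
$T_{s_1\cdots s_n}=T_{s_1}\cdots T_{s_n}$. A representation $V$ on $K\supset H$
is a dilation of $T$ if
\[
T_w=P_HV_w|_H,\qquad w\in S^*,
\]
where $P_H$ is the orthogonal projection onto $H$. It is called isometric or
unitary if all $V_s$ are so.
\end{definition}

We call $V$ an \emph{extension} of $T$ if $V_s|_H=T_s$ for all $s$, and a
\emph{co-extension} if $P_HV_s=T_sP_H$ for all $s$. Both are dilations.
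\medskip

\noindent
{\bf 2.} Fix a representation $T$ on $H$. Let $E=H\oplus H'$, where the
dimension of $H'$ is infinite and at least that of $H$. Put
$D_s=(1-T_s^*T_s)^{1/2}$. For $w=s_1\cdots s_n$ define $D_w\colon H\to E^n$ by
\[
D_wh=\bigl(D_{s_1}T_{s_2\cdots s_n}h,\ D_{s_2}T_{s_3\cdots s_n}h,\ \dots,\
D_{s_n}h\bigr).
\]
Then
\begin{equation}\label{coc}
D_{ww'}h=D_wT_{w'}h\oplus D_{w'}h .
\end{equation}

\begin{proposition}\label{defect}
For each relation $u=v$ there is a unitary operator
$U_{u,v}\colon E^{|v|}\to E^{|u|}$ such that $U_{u,v}D_v=D_u$.
\end{proposition}

\begin{proof}
As in \cite{JPS}, the defect of a product is a telescoping sum:
\begin{equation}\label{tel}
1-T_w^*T_w=\sum_{k=1}^n T_{s_{k+1}\cdots s_n}^*(1-T_{s_k}^*T_{s_k})
T_{s_{k+1}\cdots s_n}=D_w^*D_w .
\end{equation}
Since $T_u=T_v$, the map $D_vh\mapsto D_uh$ is well defined and isometric. The
orthogonal complements of the ranges of $D_v$ and $D_u$ both have dimension
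$\dim H'$. So this map extends to a unitary operator.
\end{proof}

We fix these operators and put $U_{v,u}=U_{u,v}^*$.
\medskip

\noindent
{\bf 3.} The absence of cycles will be used through the following standard
construction.

\begin{proposition}\label{glue}
Let $L_s$ be Hilbert spaces indexed by the vertices of a forest. For each pair
of adjacent vertices let $C(s,s')\colon L_{s'}\to L_s$ be a contraction, with
$C(s',s)=C(s,s')^*$. Then there are a Hilbert space $F$ and isometries
$A_s\colon L_s\to F$ such that
\begin{equation}\label{path}
A_s^*A_{s'}=C(s,s_1)C(s_1,s_2)\cdots C(s_k,s')
\end{equation}
if $s,s_1,\dots,s_k,s'$ is the path joining two distinct vertices, and
$A_s^*A_{s'}=0$ if $s$ and $s'$ lie in different components.
\end{proposition}

\begin{proof}
Choose a root in each component. Let $F=\bigoplus_sL_s$, with inclusions
$\iota_s$. For a root put $A_s=\iota_s$. If $p$ is the neighbour of $s$ that is
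nearer to the root, put
\[
A_s=A_pC(p,s)+\iota_s\bigl(1-C(p,s)^*C(p,s)\bigr)^{1/2}.
\]
The range of $A_r$ lies in the sum of the spaces along the path from $r$ to its
root. Hence $A_s$ is an isometry, and different components give orthogonal
ranges. If $s$ does not lie on the path from $r$ to the root, then
$A_r^*A_s=A_r^*A_pC(p,s)$. Of two distinct vertices, at least one does not lie
on the path from the other to the root. So (\ref{path}) follows by induction on
the distance, taking adjoints when necessary.
\end{proof}

\section{The construction of the dilation}\label{S2}

Throughout this section the left graph is a forest, with roots chosen once and
for all. We first build spaces over a finite part $Y$ of the monoid, where
positivity is automatic. We then show that the resulting inner products have a
limit as $Y$ increases. The existence of this limit makes them invariant under
$P$.
\medskip

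\noindent
{\bf 1.} Fix $t\in[0,1]$ and a finite set $Y\subset P$. We define Hilbert spaces
$F_x$ and contractions
\[
A_{x,s}\colon E\oplus F_{xs}\to F_x,\qquad x\in P,\ s\in S.
\]
They will be extended to words by
\[
A_{x,\varnothing}=1,\qquad A_{x,sw}=A_{x,s}(1_E\oplus A_{xs,w}),
\]
so that $A_{x,w}\colon E^{|w|}\oplus F_{xw}\to F_x$.

For $x\notin Y$ put $F_x=0$ and $A_{x,s}=0$. On $Y$ we use downward induction
with respect to $<$. Let $x\in Y$, and suppose that everything is defined at all
points $y>x$. An edge $\{s,s'\}$ of the left graph comes from a unique relation
$u=v$ with $u=su'$ and $v=s'v'$. Since $xu=xv$ in $P$, we may put
\begin{equation}\label{wick}
C_x(s,s')=t\,(1_E\oplus A_{xs,u'})\,(U_{u,v}\oplus1_{F_{xv}})\,
(1_E\oplus A_{xs',v'})^* .
\end{equation}
This is a contraction from $E\oplus F_{xs'}$ to $E\oplus F_{xs}$, and
$C_x(s',s)=C_x(s,s')^*$. Let $F_x$ and the isometries $A_{x,s}$ be given by the
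construction of Proposition~\ref{glue}, applied to $L_s=E\oplus F_{xs}$ and
$C_x$.

\begin{remark}
The equality $A_{x,s}^*A_{x,s'}=C_x(s,s')$ is a Wick ordering rule, since it
moves adjoints to the right. On words it is the subword reversing
$s^{-1}s'\to u'v'^{-1}$ of Dehornoy \cite{De}. For general relations this process
need not stop.
\end{remark}

We write $A^Y_{x,w}$ when the set $Y$ has to be shown. Two properties follow
directly from the construction. First, the recursion has the same form at every
point, so
\begin{equation}\label{shift}
A^Y_{sx,w}=A^{s^{-1}Y}_{x,w}.
\end{equation}
Second, let $u=v$ be a relation, and let $Y$ contain $1$ and all prefixes of $u$
and $v$. Then $A_{1,u}$ and $A_{1,v}$ are isometries, and (\ref{wick}) gives
\begin{equation}\label{near}
A_{1,u}^*A_{1,v}=t\,(U_{u,v}\oplus1).
\end{equation}

\noindent
{\bf 2.} To follow the dependence on $Y$ we need a class of products that is
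stable under Wick ordering.

\begin{definition}
A circuit is a finite formal product of composable factors of the following
three kinds, acting between spaces $E^m\oplus F_x$, $m\ge0$, $x\in P$:
\begin{enumerate}
\item creation factors
$1_{E^m}\oplus A_{x,s}\colon E^{m+1}\oplus F_{xs}\to E^m\oplus F_x$;
\item annihilation factors $1_{E^m}\oplus A_{x,s}^*$;
\item passive factors
$Q(t)\oplus q(t)\colon E^m\oplus F_x\to E^{m'}\oplus F_y$. Here $Q$ is a
polynomial with coefficients in $B(E^m,E^{m'})$, and $q$ is a scalar polynomial.
Both have norm at most $1$ on the closed unit disc, and $q=0$ unless $x=y$.
\end{enumerate}
Given $Y$ and $t\in[0,1]$, a circuit $Z$ defines an operator
$E^m\oplus F_x\to E^{m'}\oplus F_y$. The corner $E^m\to E^{m'}$ of this operator
is denoted by $Z^Y(t)$.
\end{definition}

A product of passive factors is passive, and the identity is passive. So we may
always assume that there is exactly one passive factor between two successive
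factors of the first two kinds. A \emph{valley} is a subproduct
\[
(1\oplus A_{x,s}^*)\,(Q\oplus q)\,(1\oplus A_{x',s'}).
\]
If $q=0$, it equals a passive factor for every $Y$. Otherwise $x'=x$, and we
speak of a \emph{valley at $x$}. It equals $Q\oplus qA_{x,s}^*A_{x,s'}$. For all
$Y$ containing $x$, formulas (\ref{path}) and (\ref{wick}) rewrite it as follows.
\begin{enumerate}
\item[(a)] If $s=s'$, or if $s$ and $s'$ lie in different components of the left
graph, the valley equals a passive factor.
\item[(b)] Otherwise it equals a circuit which involves only points $y>x$.
Moreover $A_{x,s}^*A_{x,s'}=tC'$, where $C'$ is the circuit obtained by omitting
one factor $t$ from (\ref{wick}). So the valley also equals
\[
(Q\oplus0)+t\,(0\oplus qC'),
\]
where $Q\oplus0$ is a passive factor and $0\oplus qC'$ is a circuit.
\end{enumerate}

\begin{proposition}\label{schur}
For every circuit $Z$ and every finite $Y$, the function $Z^Y(t)$ is a
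polynomial in $t$. This polynomial satisfies $\|Z^Y(\zeta)\|\le1$ for all complex
$\zeta$ with $|\zeta|\le1$.
\end{proposition}

\begin{proof}
We use induction on the number of points of $Y$, for all circuits at once. If $Y$
is empty, then all $F_x$ are zero. So $Z^Y$ is a product of coordinate
projections, their adjoints, and polynomials $Q$, and the claim is clear.

Otherwise let $x$ be a minimal point of $Y$, and put $Y'=Y\setminus\{x\}$. No
point of $Y'$ lies below $x$. Hence the spaces $F_y$ and the maps $A_{y,s}$ with
$y\in Y'$ are the same for $Y$ and for $Y'$. Rewrite the valleys at $x$ one after
another by (a) and the first statement of (b). Each step removes two factors
attached to $x$ and adds none. So we obtain a circuit $Z_1$ with no valley at
$x$ and with $Z_1^Y=Z^Y$.

We claim that $Z_1^Y=Z_1^{Y'}$. Apply the factors of $Z_1$ successively to a
vector of $E^m\oplus0$. If $ys=x$, then $y\notin Y$ and $A_{y,s}=0$. Therefore a
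non-zero vector can enter $F_x$ only through a creation factor $A_{x,s'}$. It can
affect the other summands only through an annihilation factor $A_{x,s}^*$.
Passive factors keep it in $F_x$ or delete it. Since there is no valley at $x$,
every factor $A_{x,s}^*$ is applied to the zero vector of $F_x$. Thus the result
in $E^{m'}$ does not change when $F_x$ and all $A_{x,s}$ are replaced by zero,
which is the passage from $Y$ to $Y'$. The induction hypothesis now applies to
$Z_1^{Y'}$.
\end{proof}

\begin{proposition}\label{limit}
For every circuit $Z$ and every $t\in[0,1)$, the operators $Z^Y(t)$ converge in
norm along the directed set of finite subsets $Y\subset P$.
\end{proposition}

\begin{proof}
We first show that for each $n\ge0$ there is a finite set $Y_0$ such that the
polynomials $Z^Y$, $Y\supset Y_0$, all agree modulo $t^n$. We use induction on
$n$, the case $n=0$ being trivial. For fixed $n$ we use induction on the number
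$N$ of creation and annihilation factors.

Suppose that $Z$ has no valley. Then all annihilation factors act before all
creation factors. So they are applied to zero vectors of the spaces $F_x$, and
$Z^Y$ does not depend on $Y$.

Suppose that $Z$ has a valley. If $q=0$, we replace it by a passive factor, which
lowers $N$. If it is a valley at $x$, we require $x\in Y_0$. In case (a) we again
lower $N$. In case (b) we get
\[
Z^Y=Z_0^Y+t\,Z_1^Y\qquad\text{for all } Y\ni x,
\]
where $Z_0$ and $Z_1$ are circuits, and $Z_0$ has a smaller value of $N$. For
large $Y$, the first term is independent of $Y$ modulo $t^n$ by the induction on
$N$. The same is true of the second term by the induction on $n$.

Now let $Y,Y'\supset Y_0$. The polynomial $Z^Y-Z^{Y'}$ is divisible by $t^n$. By
Proposition~\ref{schur} its norm on the unit disc is at most $2$. The Schwarz
lemma gives
\[
\|Z^Y(t)-Z^{Y'}(t)\|\le2t^n .
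\]
Since $n$ is arbitrary, the net is Cauchy.
\end{proof}

\noindent
{\bf 3.} We are ready for the dilation theorems.

\begin{theorem}\label{iso}
If the left graph of a presentation is a forest, then every representation has
an isometric co-extension.
\end{theorem}

\begin{proof}
Fix $t\in[0,1)$. For $w\in S^*$ and $h\in H$ put
\[
\varphi^Y(w,h)=T_wh\oplus A^Y_{1,w}(D_wh\oplus0)\in H\oplus F_1 .
\]
By (\ref{tel}), $\|\varphi^Y(w,h)\|\le\|h\|$. The product $A_{1,w'}^*A_{1,w}$ is
a circuit. So by Proposition~\ref{limit} the limit
\[
k_t(w,h;w',h')=\lim_Y\,\bigl\langle\varphi^Y(w,h),\varphi^Y(w',h')\bigr\rangle
\]
exists. It defines a positive semidefinite form on the algebraic direct sum of
copies of $H$ indexed by $S^*$. We check three properties of this form.
\medskip

\noindent
\textbf{Compression.} Since $\varphi^Y(\varnothing,h')=h'\oplus0$, we have
\begin{equation}\label{k1}
k_t(w,h;\varnothing,h')=\langle T_wh,h'\rangle .
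\end{equation}

\noindent
\textbf{Invariance.} By (\ref{coc}),
\[
\varphi^Y(sw,h)=T_sT_wh\oplus
A^Y_{1,s}\bigl(D_sT_wh\oplus A^Y_{s,w}(D_wh\oplus0)\bigr).
\]
If $1\in Y$, then $A^Y_{1,s}$ is an isometry. Using $T_s^*T_s+D_s^2=1$ and
(\ref{shift}), we obtain
\[
\bigl\langle\varphi^Y(sw,h),\varphi^Y(sw',h')\bigr\rangle
=\bigl\langle\varphi^{s^{-1}Y}(w,h),\varphi^{s^{-1}Y}(w',h')\bigr\rangle .
\]
The set $s^{-1}Y$ contains a given finite set $Y_0$ as soon as $Y\supset sY_0$.
Therefore
\begin{equation}\label{k2}
k_t(sw,h;sw',h')=k_t(w,h;w',h').
\end{equation}

\noindent
\textbf{The relations.} Let $u=v$ be a relation. Put
\[
\xi=D_vT_wh\oplus A^Y_{v,w}(D_wh\oplus0)\in E^{|v|}\oplus F_v ,
\]
so that $\|\xi\|\le\|h\|$ by (\ref{tel}). By (\ref{coc}) and
Proposition~\ref{defect},
\[
\varphi^Y(vw,h)=T_vT_wh\oplus A_{1,v}\xi,\qquad
\varphi^Y(uw,h)=T_vT_wh\oplus A_{1,u}(U_{u,v}\oplus1)\xi .
\]
For large $Y$, formula (\ref{near}) now gives
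\begin{equation}\label{k3}
\|\varphi^Y(uw,h)-\varphi^Y(vw,h)\|^2=2(1-t)\|\xi\|^2\le2(1-t)\|h\|^2 .
\end{equation}

The numbers $k_t(w,h;w',h')$ are bounded by $\|h\|\,\|h'\|$. Let $k$ be their
limit along an ultrafilter on $[0,1)$ converging to $1$. Let $K$ be the Hilbert
space of the positive semidefinite form $k$, and let $[w,h]\in K$ be the class of
the vector $h$ in the copy of $H$ indexed by $w$.

By (\ref{k1}), the map $h\mapsto[\varnothing,h]$ embeds $H$ isometrically in $K$,
and $P_H[w,h]=T_wh$. By (\ref{k2}), the formula $V_s[w,h]=[sw,h]$ defines
isometries on $K$. By (\ref{k3}), $[uw,h]=[vw,h]$ for every relation, so
$V_u=V_v$. Finally,
\[
P_HV_s[w,h]=T_sT_wh=T_sP_H[w,h],
\]
so $V$ is a co-extension of $T$.
\end{proof}

The passage to unitary operators uses the familiar device of alternating
extensions and co-extensions (compare \cite{DM}).

\begin{theorem}\label{uni}
Every representation of a cycle-free presentation has a unitary dilation.
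\end{theorem}

\begin{proof}
The adjoints $T_s^*$ satisfy the relations read backwards. The left graph of the
reversed presentation is the right graph of the given one. Applying
Theorem~\ref{iso} to the adjoints, we see that every representation has an
extension by co-isometries.

Starting with $T^{(0)}=T$, we can therefore choose representations $T^{(n)}$ on
spaces $H=H_0\subset H_1\subset\cdots$ as follows. For odd $n$, $T^{(n)}$ is an
isometric co-extension of $T^{(n-1)}$. For even $n$, it is a co-isometric
extension of $T^{(n-1)}$. Let $K$ be the completion of $\bigcup_nH_n$. There are
contractions $V_s$ on $K$ whose compression to each $H_n$ is $T^{(n)}_s$.

If $n$ is odd and $h\in H_n$, then $\|T^{(n)}_sh\|=\|h\|$, which forces
$V_sh=T^{(n)}_sh$. Hence $V_s$ is an isometry, and $V_w|_{H_n}=T_w^{(n)}$ for
every word $w$ and every odd $n$. It follows that $V$ satisfies the relations and
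is a dilation of $T$. The same norm argument, applied to $V_s^*$ on $H_n$ for
even $n\ge2$, shows that $V_s^*$ is an isometry.
\end{proof}

\begin{remark}
Apply Theorem~\ref{uni} to the left regular representation on $\ell^2(P)$, which
separates the points of $P$. A unitary dilation factors through $G$. So we
recover Adian's theorem \cite{Ad} that a cycle-free monoid embeds in its group.
\end{remark}

\section{Corollaries and examples}\label{S3}

For one relation the answer is complete. Below, a matrix polynomial is a finite
sum $p=\sum_wc_w\otimes w$ with coefficients $c_w\in M_d(\mathbb C)$, and
$p(T)=\sum_wc_w\otimes T_w$.

\begin{proposition}\label{one}
Consider a single relation $u=v$ between distinct non-empty words.
\begin{enumerate}
\item Every representation has an isometric dilation if and only if $u$ and $v$
begin with different letters.
\item Every representation has a unitary dilation if and only if $u$ and $v$
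begin with different letters and end with different letters.
\item In the latter case, and for any cycle-free presentation, the von Neumann
inequality
\begin{equation}\label{vn}
\|p(T)\|\le\|p\|_{M_d(C^*(G))}
\end{equation}
holds for every representation $T$ and every matrix polynomial $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Sufficiency in the first two statements follows from Theorems~\ref{iso}
and~\ref{uni}. For the third, $p(T)$ is a compression of $p(V)$, where $V$ is a
unitary representation of $G$.

Suppose that $u=cu'$ and $v=cv'$ with $c\in S$, and let $|v'|\le|u'|$. Let $H$
have an orthonormal basis $\delta_w$ indexed by the words with $|w|\le|v'|$. Put
$T_s\delta_w=\delta_{sw}$ if $|w|<|v'|$, and $T_s\delta_w=0$ otherwise. Then
$T_u=T_v=0$, but $T_{u'}\delta_\varnothing\ne T_{v'}\delta_\varnothing$.
Isometries with $V_u=V_v$ satisfy $V_{u'}=V_{v'}$, so they cannot dilate $T$. If
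$u=u'c$ and $v=v'c$, the same example excludes a unitary dilation.
\end{proof}

Now let $(m_{sr})_{s,r\in S}$ be a Coxeter matrix. The corresponding Artin monoid
has the relations
\[
\underbrace{srs\cdots}_{m_{sr}}=\underbrace{rsr\cdots}_{m_{sr}},
\qquad s\ne r,\ m_{sr}<\infty .
\]
Let $\Gamma$ be the graph on $S$ in which $s\ne r$ are joined when
$m_{sr}<\infty$. Note that commuting generators are joined. When all finite
$m_{sr}$, $s\ne r$, equal $2$, the equivalence of the first and last conditions
below is Op\v{e}la's theorem \cite{Op}. Our counterexample follows the idea of
Parrott \cite{Pa}.

\begin{theorem}\label{artin}
For an Artin monoid the following conditions are equivalent.
\begin{enumerate}
\item Every representation has a unitary dilation.
\item Every representation has an isometric dilation.
\item Every representation satisfies \textup{(\ref{vn})} for all matrix
polynomials.
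\item The graph $\Gamma$ is a forest.
\end{enumerate}
\end{theorem}

\begin{proof}
The left and right graphs both equal $\Gamma$. So (4) implies (1) by
Theorem~\ref{uni}. Clearly (1) implies (2) and (3). By Arveson's dilation theorem
\cite{Ar}, a unital completely contractive map on a unital subalgebra of a
$C^*$-algebra is the compression of a $*$-representation. Hence (3) implies (1).

It remains to show that (2) fails if $\Gamma$ contains a cycle $s_1,\dots,s_n$,
$n\ge3$. Put $s_{n+1}=s_1$. Let $W$ be the Coxeter group, with length function
$\ell$. Let $W_i$ be the finite dihedral subgroup generated by $s_i$ and
$s_{i+1}$, and let $w_i$ be its longest element. On the space with orthonormal
basis $\delta_x$, $x\in\bigcup_iW_i\setminus\{1\}$, define
\[
T_s\delta_x=
\begin{cases}
\varepsilon(s,x)\,\delta_{sx},& \ell(sx)<\ell(x),\ sx\ne1,\\
0,&\text{otherwise}.
\end{cases}
\]
Here $\varepsilon(s_2,s_2s_1)=-1$, and all other signs are $+1$. Each $T_s$ is a
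partial isometry.

Suppose that an alternating product of $m_{sr}$ operators $T_s$, $T_r$ does not
kill $\delta_x$. Then $\ell(x)>m_{sr}$, and a reduced word for $x$ contains both
$s$ and $r$. Since $x$ lies in some $W_i$, the second condition gives
$\{s,r\}=\{s_i,s_{i+1}\}$, and so $\ell(x)\le m_{sr}$. This is a contradiction.
Thus both sides of every relation vanish, and $T$ is a representation.

Write the relation between $s_i$ and $s_{i+1}$ as $s_ip_i=s_{i+1}p_i'$. Then
\[
T_{p_i}\delta_{w_i}=\varepsilon_i\,\delta_{s_i},\qquad
T_{p_i'}\delta_{w_i}=\delta_{s_{i+1}},
\]
where $\varepsilon_1=-1$ and $\varepsilon_i=1$ for $i>1$. The defects of these
products vanish on $\delta_{w_i}$. So in any isometric dilation $V$ the same
equalities hold with $V$ in place of $T$. The relations then give
\[
\varepsilon_iV_{s_i}\delta_{s_i}=V_{s_{i+1}}\delta_{s_{i+1}},\qquad i=1,\dots,n.
\]
Going once around the cycle, we obtain
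$V_{s_1}\delta_{s_1}=-V_{s_1}\delta_{s_1}$. This is impossible for an isometry.
\end{proof}

\begin{example}
Let $a$ and $b$ be contractions with $aba=bab$. By Theorem~\ref{artin} there is a
unitary representation $\pi$ of the braid group $B_3$ on a larger space such that
every word in $a$, $b$ is the compression of the same word in $\pi(\sigma_1)$,
$\pi(\sigma_2)$. The same holds for the braid relation of any length, with the
corresponding dihedral Artin group in place of $B_3$.

For $B_n$, $n\ge4$, the generators $\sigma_1,\sigma_2,\sigma_3$ form a triangle
in $\Gamma$ with labels $3,3,2$. The proof above gives partial isometries on
$\mathbb C^{10}$ that satisfy the braid relations and have no isometric dilation.
\end{example}

\begin{example}
Proposition~\ref{one} applies to the Baumslag--Solitar relations $ab^m=b^na$ with
$m,n\ge1$, to the torus knot relations $a^m=b^n$, and to the surface relations
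\[
a_1a_2\cdots a_{2g}=a_{2g}\cdots a_2a_1 .
\]
In each case contractions satisfying the relation dilate to a unitary
representation of the corresponding group.
\end{example}

\begin{example}
The relation $aba=b$ is not homogeneous for any choice of positive degrees of $a$
and $b$. Its group is the Klein bottle group, in which $a$ and $b^2$ generate an
abelian subgroup of index two. Every irreducible unitary representation is
therefore contained in one induced from a character of this subgroup. So
(\ref{vn}) becomes explicit: for contractions with $aba=b$ and every matrix
polynomial $p$,
\[
\|p(a,b)\|\le\max_{|z|=|w|=1}\left\|\,p\left(
\begin{pmatrix}z&0\\0&\bar z\end{pmatrix},
\begin{pmatrix}0&w\\1&0\end{pmatrix}\right)\right\| .
\]
\end{example}

\end{document}
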